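\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\tp}{\tau_p}
\newcommand{\con}{\mathfrak c}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\sfr}{{}^\frown}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[On Borel structures in Banach spaces $C(K)$]
{On pointwise Borel measures and Borel structures in Banach spaces $C(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B26, 46E15, 54C35, 54H05; Secondary 46B03}
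\keywords{Borel structure, pointwise topology, weak topology, $F$-space,
Grothendieck space, LUR norm}

\begin{abstract}
W.\ Marciszewski and G.\ Plebanek found a measure on $\beta\omega$ which,
as a functional on $C(\beta\omega)$, is not Borel for the pointwise
topology. We show that on $\beta\omega$, and on every compact $F$-space,
the pointwise Borel measures are exactly the purely atomic ones. We also
prove that the pointwise, weak and norm Borel structures of $C(K)$ are
pairwise different whenever $C(K)$ contains an isomorphic copy of
$l_\infty$.

Neither theorem extends to Grothendieck spaces: we construct an
infinite-dimensional Grothendieck space $C(K)$ in which the three
structures coincide. In a second example the weak and norm structures
coincide, while the pointwise one is smaller. Both spaces have equivalent
locally uniformly rotund norms.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

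Let $K$ be a compact Hausdorff space and let $C(K)$ be the Banach space of
real continuous functions on $K$. We identify its dual with the space
$M(K)$ of signed Radon measures and write $\mu(f)$ for the integral.
The topology $\tp$ of pointwise convergence, the weak topology and the
norm topology give rise to the $\sigma$-algebras
\[Borel(C(K),\tp)\sub Borel(C(K),weak)\sub Borel(C(K),norm).\]
The second inclusion is an equality if $C(K)$ has an equivalent Kadec
norm, in particular a locally uniformly rotund (LUR) one. Both are
equalities if it has an equivalent pointwise Kadec norm; see \cite{Ed} and
\cite{Ra}.

For $K=\beta\omega$, that is, for the space $l_\infty$, the second
inclusion is proper by a theorem of Talagrand \cite{Ta}. The first one was
shown to be proper by Marciszewski and Pol \cite{MPo} for the Stone space
of the measure algebra, and by Marciszewski and Plebanek
\cite[Theorem 3.5]{MPl} for $\beta\omega$, hence also for all compacta
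that map onto $\beta\omega$. It is proved in \cite{MPl} that the extension
of asymptotic density along a free ultrafilter is not a pointwise Borel
functional, and the proof uses special properties of density. We know of
no later strengthening of this result. It leaves open which measures are
pointwise Borel, and which property of $l_\infty$ is responsible for the
phenomenon.

We answer the first question in Theorem \ref{main}. If $K=\beta\omega$,
and more generally if $K$ is an $F$-space or $C(K)$ is isomorphic to
$l_\infty$, then
\[\mu\in M(K)\mbox{ is pointwise Borel}\iff\mu\mbox{ is purely atomic}.\]
Thus the first inclusion is proper for every infinite compact $F$-space.
The same theorem describes the Borel functionals for the topology induced
by any band of measures. It follows that $l_\infty$ carries $2^{2^\con}$
Borel structures between the pointwise and the weak one, which is the
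largest possible number.

Concerning the second question, we prove in Theorem \ref{linfty} that the
three $\sigma$-algebras are pairwise different whenever $C(K)$ contains an
isomorphic copy of $l_\infty$. For the second inclusion this is immediate
from \cite{Ta}. For the first one it is not, because a linear embedding
need not respect pointwise topologies. For instance, if $K$ is the dual
unit ball of $l_\infty$, then $\tp$ and the weak topology agree on the
canonical copy of $l_\infty$ in $C(K)$.

Both $l_\infty$ and the spaces $C(K)$ over $F$-spaces have the
Grothendieck property, so one might expect this property to suffice.
Section \ref{s5} shows that it does not. In Section \ref{s6} we show that
the first inclusion can be proper while the second one is not. All results
are proved in ZFC.

\section{Borel sets and sequences of conditions}\label{s2}

For sequences $s,t$ we write $s\prec t$ if $t$ extends $s$, equality being
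allowed; $|s|$ is the length of $s$. We fix a free ultrafilter $\wp$ on
$\omega$ and a Bernstein set $\Delta\sub2^\omega$, so that neither
$\Delta$ nor its complement contains a copy of the Cantor set.

As in \cite{BP}, \cite{MPo} and \cite{MPl}, non-Borel sets will be
detected by means of the Baire property. We use it in the following form.
A {\em system of conditions} in a topological space $X$ is a nonempty set
$P$ with a reflexive and transitive relation $\le$, together with sets
$[p]\sub X$, $p\in P$, such that
\begin{itemize}
\item[(P1)] $q\le p$ implies $[q]\sub[p]$;
\item[(P2)] if $U\sub X$ is open and $[p]\cap U\ne\emptyset$, then
$[q]\sub U$ for some $q\le p$.
\end{itemize}
A set $D\sub P$ is {\em open} if $q\le p\in D$ implies $q\in D$, and
{\em dense} if every $p\in P$ has some $q\le p$ in $D$.

\begin{lem}\label{baire}
For every Borel set $B\sub X$ there are $p\in P$, dense open sets
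$D_0\supseteq D_1\supseteq\ldots$ and $B'\in\{B,X\sm B\}$ such that
$\bigcap_k[p_k]\sub B'$ for every sequence $p\ge p_0\ge p_1\ge\ldots$
which meets all the sets $D_n$.
\end{lem}

\begin{proof}
Given a countable family $\DD$ of dense open sets, say that $p$
{\em forces} $B$ if $\bigcap_k[p_k]\sub B$ for every decreasing sequence
below $p$ which meets all members of $\DD$. Let $\Sigma$ consist of those
$B\sub X$ for which, with a suitable $\DD$, the open set $D(B)$ of
conditions forcing $B$ or forcing $X\sm B$ is dense. By (P1) and (P2),
$\Sigma$ contains the open sets, and it is closed under complements.

Let $B=\bigcup_mB_m$, where $B_m\in\Sigma$ is witnessed by $\DD_m$. Let
$\DD$ consist of the members of all $\DD_m$ and of the sets $D(B_m)$, and
take $p\in P$. If some $q\le p$ forces some $B_m$ with respect to $\DD_m$,
then $q$ forces $B$ with respect to $\DD$. Otherwise, every decreasing
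sequence below $p$ meeting all members of $\DD$ has, for each $m$, a term
forcing $X\sm B_m$. Its tails still meet all members of $\DD$, so $p$
forces $X\sm B$. Hence $\Sigma$ contains the Borel sets. It remains to
note that finite intersections of dense open sets are dense and open.
\end{proof}

\begin{lem}\label{bernstein}
Let $\theta:X\to2^\omega$ be any map. Suppose that
\begin{itemize}
\item[(a)] there are dense open sets $E_n\sub P$ such that
$\bigcap_k[p_k]\neq\emptyset$ for every decreasing sequence meeting all
of them;
\item[(b)] for every $p\in P$ and $n\in\omega$ there are $m\ge n$,
distinct $\sigma_0,\sigma_1\in2^m$ and $q_0,q_1\le p$ such that
$\sigma_i\prec\theta(f)$ for all $f\in[q_i]$, $i=0,1$.
\end{itemize}
Then $\theta^{-1}(\Delta)$ is not Borel in $X$.
\end{lem}

\begin{proof}
Otherwise apply Lemma \ref{baire} to $B=\theta^{-1}(\Delta)$. Put
$p_\emptyset=p$. Given $p_\tau$ with $\tau\in2^n$, take $q_0,q_1\le p_\tau$
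as in (b) and choose $p_{\tau\sfr i}\le q_i$ in $D_n\cap E_n$. For each
$y\in2^\omega$ there is $f_y\in\bigcap_k[p_{y|k}]\sub B'$, and the map
$y\mapsto\theta(f_y)$ is continuous and injective. So $\theta(B')$
contains a Cantor set, although it lies in $\Delta$ or in
$2^\omega\sm\Delta$.
\end{proof}

\section{Pointwise Borel measures on $\beta\omega$ and on $F$-spaces}\label{s3}

A compact space is an {\em $F$-space} if every bounded continuous function
on an open $F_\sigma$ subset extends continuously over the whole space;
see \cite[14.25]{GJ}. Examples are $\beta\omega$, $\beta\omega\sm\omega$
and all extremally disconnected compacta. Throughout this section we assume
that
\begin{equation}\label{hyp}
K\mbox{ is a compact $F$-space, or $C(K)$ is isomorphic to }l_\infty.
\end{equation}
This assumption enters only through the next lemma.

\begin{lem}\label{sum}
Let $U\sub K$ be an open $F_\sigma$ set and let $\psi_n\in C(K)$ satisfy
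$\sum_n|\psi_n|\le2$. Suppose that each point of $U$ has a neighborhood
on which all but finitely many $\psi_n$ vanish. Then for every nonnegative
$\lambda\in M(K)$ and $\eps>0$ there are an infinite $R\sub\omega$ and
$\psi\in C(K)$ such that
\[\psi=\sum_{n\in R}\psi_n\ \mbox{ on }U,\qquad\lambda(|\psi|)<\eps.\]
\end{lem}

\begin{proof}
Let $K$ be an $F$-space. Take disjoint infinite sets
$R_1,\ldots,R_k\sub\omega$, where $2\lambda(K)/k<\eps$. The function
$\sum_{n\in R_i}\psi_n$ is bounded and continuous on $U$, so it extends
from $U$ to some $u_i\in C(K)$. After dividing the extensions by
$\max(1,\frac12\sum_i|u_i|)$, we have $\sum_i|u_i|\le2$ everywhere. Then
$\lambda(|u_i|)<\eps$ for some $i$.

Now let $C(K)$ be isomorphic to $l_\infty$. Countably many measures
separate the elements of $C(K)$, so after enlarging $\lambda$ we can
assume that it is positive on nonempty open sets. Since $C(K)$ is
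injective, the bounded operator $c_0\to C(K)$ given by $e_n\mapsto\psi_n$
extends to a bounded operator $T:l_\infty\to C(K)$. For $A\sub\omega$ put
\[\nu(A)=\sup\sum_j\lambda(|T\chi_{A_j}|),\]
the supremum being taken over finite partitions $(A_j)$ of $A$. Then $\nu$
is finitely additive. It is finite, because
$\sum_j|T\chi_{A_j}|\le\|T\|$. Regard $\nu$ as a Radon measure on
$\beta\omega$. An uncountable almost disjoint family has an infinite
member $R$ with $\nu(\ol R\sm R)=0$, that is, $\nu(R\sm k)\to0$. Removing
finitely many points from $R$, we get $\nu(R)<\eps$. For $\psi=T\chi_R$ we
have $\lambda(|\psi|)<\eps$ and
\[\lambda\Big(\Big|\psi-\sum_{n\in R\cap k}\psi_n\Big|\Big)
\le\nu(R\sm k)\to0.\]
Thus $\psi=\sum_{n\in R}\psi_n$ almost everywhere. Both sides are
continuous on $U$, so they agree on $U$.
\end{proof}

For $Y\sub M(K)$, let $\sigma(Y)$ be the coarsest topology on $C(K)$
making the elements of $Y$ continuous. Fix $\mu\in M(K)$ with $\|\mu\|=1$
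and let $\mu^\perp$ be the set of measures singular with respect to $\mu$.
Let $X$ be the closed unit ball of $C(K)$ with the topology
$\sigma(\mu^\perp)$.

A condition is a pair $(u,C)$, where $C\sub K$ is closed,
$|\mu|(C)<1/4$, and $u\in X$ vanishes outside $C$. We put
\[[u,C]=\{f\in X:f|C=u|C\},\]
and $(v,C')\le(u,C)$ means that $C\sub C'$ and $v|C=u|C$.

Clearly (P1) holds. To check (P2), let $f\in[u,C]\cap U$ with $U$ open.
There are a nonnegative $\nu\in\mu^\perp$ and $\eps>0$ such that $U$
contains every $f'\in X$ with $\nu(|f-f'|)<2\eps$. Choose a compact
$L\sub K\sm C$ with $|\mu|(L)=0$ and $\nu(K\sm(C\cup L))<\eps$. Choose a
closed neighborhood $L'$ of $L$, disjoint from $C$, with
$|\mu|(C\cup L')<1/4$. Let $h:K\to[0,1]$ be continuous, equal to $1$ on
$L$ and to $0$ outside $L'$. Then $q=(u+hf,C\cup L')\le(u,C)$. All
elements of $[q]$ agree with $f$ on $C\cup L$, so $[q]\sub U$.

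The following simultaneous extension argument is modeled on
\cite[Lemma 3.3]{MPl}.

\begin{lem}\label{simult}
Let $D$ be a dense open set and let $(u_j,C)$, $j<k$, be conditions with a
common second coordinate. There is a condition $(\vf,C')$ such that
$C\sub C'$, $\vf|C=0$ and $(u_j+\vf,C')\in D$ for all $j<k$.
\end{lem}

\begin{proof}
Start with $(0,C)$ and suppose that $(\vf,C')$ works for all $j<i$. Then
$(u_i+\vf,C')$ is a condition, and we take $(v,C'')\in D$ below it. The
function $\vf'=v-u_i$ vanishes on $C$, equals $v$ outside $C$, and equals
$\vf$ on $C'$. As $D$ is open, $(\vf',C'')$ works for all $j\le i$.
\end{proof}

\begin{prp}\label{singular}
The functional $\mu$ is not Borel for the topology $\sigma(\mu^\perp)$.
\end{prp}

\begin{proof}
Suppose that $B=\{f\in X:\mu(f)>0\}$ is Borel, and let $p=(u,C_0)$,
$(D_n)$ and $B'$ be given by Lemma \ref{baire}. We shall prove that
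\begin{equation}\label{goal}
\mbox{for every $g\in X$ there is $f\in B'$ with }|\mu(f)-\mu(g)|<3/4.
\end{equation}
If $\mu(g)>3/4$, then \eqref{goal} applied to $g$ and to $-g$ shows that
$B'$ meets both $B$ and $X\sm B$, which is absurd.

Fix $g$. We construct closed sets
$C_0\sub C_0^+\sub C_1\sub C_1^+\sub\ldots$ of $|\mu|$-measure less than
$1/4$, where $C_n^+$ is a neighborhood of $C_n$, and continuous functions
$h_n,\vf_n$ such that
\begin{itemize}
\item[--] $0\le h_n\le1$, $h_n=1$ on $C_n$ and $h_n=0$ outside $C_n^+$;
\item[--] $\|\vf_n\|\le1$, and $\vf_n$ vanishes on $C_n^+$ and outside
$C_{n+1}$.
\end{itemize}
Write $w_m=h_{m+1}-h_m$. These requirements give $|\vf_m|\le w_m$,
$w_m|C_m=0$ and $\sum_mw_m\le1$.

Given $C_n$, choose $C_n^+$ and $h_n$ by regularity of $|\mu|$ and
Urysohn's lemma. For $a\sub n=\{0,\ldots,n-1\}$ put
\[u_{n,a}=u+\sum_{m\in a}\vf_m+\sum_{m\in n\sm a}gw_m.\]
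This function equals $u$ on $C_0$, is bounded in modulus by $\sum_{m<n}w_m$
elsewhere, and vanishes outside $C_n^+$. Hence $(u_{n,a},C_n^+)$ is a
condition. Lemma \ref{simult} provides $\vf_n$ and $C_{n+1}$ such that
\[p_{n,a}=(u_{n,a}+\vf_n,C_{n+1})\in D_n\quad\mbox{for all }a\sub n.\]
This completes the construction.

Apply Lemma \ref{sum} to $U=\bigcup_nC_n$, $\psi_n=\vf_n-gw_n$,
$\lambda=|\mu|$ and $\eps=1/4$. With the resulting $R$ and $\psi$, let
\[f_0=u+g(1-h_0)+\psi,\qquad f=\max(-1,\min(f_0,1)).\]
Let $n\in R$. On $C_{n+1}$ we have $1-h_0=\sum_{m\le n}w_m$ and
$\psi=\sum_{m\in R,\,m\le n}\psi_m$, and therefore
\[f_0=u_{n,R\cap n}+\vf_n=f\quad\mbox{on }C_{n+1}.\]
It follows that the conditions $p_{n,R\cap n}$, $n\in R$, form a
decreasing sequence below $p$ and that $f$ belongs to all the sets
$[p_{n,R\cap n}]$. The sequence meets every $D_n$, so $f\in B'$. Finally,
\[|f-g|\le|f_0-g|\le2\chi_{C_0^+}+|\psi|,\]
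which gives \eqref{goal}.
\end{proof}

A {\em band} is a closed linear subspace $Y$ of $M(K)$ such that
$\nu\ll|\mu|$ and $\mu\in Y$ imply $\nu\in Y$. Every measure is the sum of
an element of $Y$ and a measure singular with respect to all elements of
$Y$.

\begin{thm}\label{main}
Let $K$ satisfy \eqref{hyp}, for instance $K=\beta\omega$, and let
$\mu\in M(K)$.
\begin{itemize}
\item[(i)] $\mu$ is measurable with respect to $Borel(C(K),\tp)$ if and
only if it is purely atomic.
\item[(ii)] For every band $Y\sub M(K)$, $\mu$ is measurable with respect
to $Borel(C(K),\sigma(Y))$ if and only if $\mu\in Y$.
\end{itemize}
\end{thm}

\begin{proof}
Write $\mu=\mu_1+\mu_2$ with $\mu_1\in Y$ and $Y\sub\mu_2^\perp$. If $\mu$
is $\sigma(Y)$-Borel, then so is $\mu_2$, and $\mu_2=0$ by Proposition
\ref{singular}. This proves (ii). Applying (ii) to the band of purely
atomic measures, we get necessity in (i). Conversely, a purely atomic
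measure is the limit of a sequence of $\tp$-continuous functionals.
\end{proof}

An infinite compact $F$-space has no nontrivial convergent sequences.
Hence it is not scattered and carries a nonzero nonatomic measure, and we
obtain the following.

\begin{cor}
$Borel(C(K),\tp)\ne Borel(C(K),weak)$ for every infinite compact
$F$-space $K$.
\end{cor}

\begin{cor}
There are $2^{2^\con}$ locally convex topologies on $C(\beta\omega)$,
lying between $\tp$ and the weak topology, with pairwise different Borel
$\sigma$-algebras.
\end{cor}

\begin{proof}
The separable compactum $\{0,1\}^\con\times[0,1]$ is a continuous image of
$\beta\omega$. Lifting the Lebesgue measures on the segments
$\{z\}\times[0,1]$, we get $2^\con$ mutually singular nonatomic
probabilities $\mu_z$ on $\beta\omega$. For $J\sub\{0,1\}^\con$, the band
$Y_J=\bigcap_{z\notin J}\mu_z^\perp$ contains all point masses, and
$\mu_z$ is $\sigma(Y_J)$-Borel exactly when $z\in J$.
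\end{proof}

\begin{rem}
Part (ii) of Theorem \ref{main} fails for general closed subspaces. Split
$\beta\omega\sm\omega$ into dense sets $D,D'$ and fix $x_0\in D$. Let $Y$
be the closed span of $\delta_x$, $x\in D'$, and $\delta_x-\delta_{x_0}$,
$x\in D$. The elements of $Y$ give total mass zero to $D$, so
$\delta_{x_0}\notin Y$. Nevertheless $\delta_{x_0}$ is $\sigma(Y)$-Borel,
since
\[f(x_0)=\sup_{x\in D'}f(x)-\sup_{x\in D}\big(f(x)-f(x_0)\big).\]
\end{rem}

\section{Spaces $C(K)$ containing $l_\infty$}\label{s4}

We shall transfer a non-Borel set from $l_\infty$ to $C(K)$ by a map of
the form $f\mapsto|Tf|$, with $T$ linear. The set must therefore be
recognizable from the moduli of functions.

Let $\Omega=2^{<\omega}$ and $\Omega_s=\{t\in\Omega:s\prec t\}$. For
$x\in2^\omega$ and $f\in l_\infty(\Omega)$ put
\[A_x=\{x|k:k\in\omega\},\qquad
\mu_x(f)=\lim_\wp\frac1n\sum_{k<n}f(x|k).\]
Let $S_x$ be the set of all $f$ in the unit ball of $l_\infty(\Omega)$
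such that
\[f|A_x=0\quad\mbox{and}\quad\mu_y(|f|)\ge1/2\mbox{ for all }y\ne x.\]
These sets are nonempty and pairwise disjoint. We give $X=\bigcup_xS_x$
the weak topology and define $\theta(f)=x$ for $f\in S_x$.

\begin{prp}\label{branches}
The set $\theta^{-1}(\Delta)$ is not Borel in $X$.
\end{prp}

\begin{proof}
A condition is a pair $(s,u)\in\Omega\times X$ with $s\prec\theta(u)$. Put
\[[s,u]=\{f\in X:s\prec\theta(f),\ f=u\mbox{ outside }\Omega_s\},\]
and let $(t,v)\le(s,u)$ mean that $s\prec t$ and $v\in[s,u]$. Then (P1)
holds. We shall use the following observation.
\begin{itemize}
\item[$(*)$] Suppose that $\|w\|\le1$, $w$ vanishes on the proper initial
segments of $t\in\Omega$, and $\mu_y(|w|)\ge1/2$ whenever $t\not\prec y$.
If $t\prec z\in 2^\omega$, then redefining $w$ on $\Omega_t$ as
$1-\chi_{A_z}$ produces an element of $S_z$.
\end{itemize}

To check (P2), let $f\in[s,u]\cap U$ with $U$ open, and let
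$x=\theta(f)$. There are $\eps>0$ and functionals $\nu_1,\ldots,\nu_r$
such that $U$ contains every $f'\in X$ with $|\nu_i(f'-f)|<\eps$ for all
$i$. We treat the $\nu_i$ as finitely additive measures on $\Omega$. For
$t_m=(x|m)\sfr(1-x(m))$ the sets $\Omega_{t_m}$ are pairwise disjoint.
Hence there is $m\ge|s|$ such that $t=t_m$ satisfies
$|\nu_i|(\Omega_t)<\eps/2$ for all $i$.

Divide $\{x|k:k>m\}$ into sets $Q_1,\ldots,Q_{2r}$ according to the
residue of $k$ modulo $2r$. Let $a$ be an extreme point of the nonempty
polytope
\[\Big\{a\in[-1,1]^{2r}:\sum_ja_j\nu_i(Q_j)=0\mbox{ for }
i=1,\ldots,r\Big\}.\]
At most $r$ coordinates of $a$ lie in $(-1,1)$. Thus
$h=\sum_ja_j\chi_{Q_j}$ satisfies $\mu_x(|h|)\ge1/2$ and $\nu_i(h)=0$ for
all $i$. Applying $(*)$ to $w=f+h$ and $t$, we get a condition
$(t,v)\le(s,u)$ with $v=f+h$ outside $\Omega_t$. If $f'\in[t,v]$, then
$f'-f-h$ vanishes outside $\Omega_t$ and has norm at most $2$. Therefore
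$[t,v]\sub U$.

We now verify the assumptions of Lemma \ref{bernstein}. Given $(s,u)$ and
$t\succ s$, apply $(*)$ to $u$, $s$ and some $z\succ t$. This yields
$(t,v)\le(s,u)$. Hence (b) holds, and the open sets
$E_n=\{(s,u):|s|\ge n\}$ are dense. Let $(s_k,u_k)$ be a decreasing
sequence meeting all $E_n$, and put $x=\bigcup_ks_k$. There is a unique
$f$ which, for every $k$, equals $u_k$ outside $\Omega_{s_k}$. It vanishes
on $A_x$. If $y\neq x$, then $A_y\cap\Omega_{s_k}=\emptyset$ for some $k$,
so $\mu_y(|f|)=\mu_y(|u_k|)\ge1/2$. Thus $f\in S_x$ and
$f\in\bigcap_k[s_k,u_k]$, which gives (a).
\end{proof}

\begin{thm}\label{linfty}
If $C(K)$ contains an isomorphic copy of $l_\infty$, then
\[Borel(C(K),\tp)\ne Borel(C(K),weak)\ne Borel(C(K),norm).\]
\end{thm}

\begin{proof}
Composing an embedding with a bounded diagonal operator, we get a bounded
operator $T:l_\infty\to C(K)$ and points $x_n\in K$ with $Te_n(x_n)=1$.
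The finitely additive measures $\nu_n(A)=T\chi_A(x_n)$ are uniformly
bounded. By Rosenthal's lemma \cite[I.4.1]{DU}, there is an infinite
$N\sub\omega$ such that $|\nu_n|(N\sm\{n\})<1/8$ for all $n\in N$.
Restricting $T$ to $l_\infty(N)$ and identifying $N$ with $\Omega$, we
obtain
\[|Tf(x_t)-f(t)|\le\|f\|/8\qquad(f\in l_\infty(\Omega),\ t\in\Omega).\]
For $y\in2^\omega$ define $M_y\in M(K)$ by
$M_y(F)=\mu_y\big((F(x_t))_{t\in\Omega}\big)$. The set
\[W=\{F\in C(K):M_y(F)<1/4\mbox{ for some }y\in\Delta\}\]
is weakly open. If $f\in X$, then $M_y(|Tf|)\le1/8$ for $y=\theta(f)$, and
$M_y(|Tf|)\ge3/8$ for all other $y$. Hence
\[\theta^{-1}(\Delta)=\{f\in X:|Tf|\in W\}.\]
The map $f\mapsto|Tf|$ is continuous from $X$ into $(C(K),\tp)$, so $W$ is
not pointwise Borel, by Proposition \ref{branches}. In the same way, since
$T$ is weakly continuous, the norm open set $\{F:|F|\in W\}$ is not weakly
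Borel.
\end{proof}

The proof also shows that the map $F\mapsto|F|$ is not Borel for the weak
topology of such a space $C(K)$.

\section{On Borel structures in Grothendieck spaces}\label{s5}

A Banach space is {\em Grothendieck} if weak$^*$ null sequences in its
dual are weakly null.

\begin{thm}\label{groth}
There is an infinite compact space $K$ such that $C(K)$ is a Grothendieck
space and
\[Borel(C(K),\tp)=Borel(C(K),norm).\]
Moreover, $C(K)$ has an equivalent LUR norm.
\end{thm}

This space carries nonatomic measures, having no nontrivial convergent
sequences, and all of them are pointwise Borel. For consistent examples of
small Grothendieck spaces $C(K)$ without good renormings, see \cite{MSZ}.

As in Haydon's construction \cite{Ha1}, we deal with sequences of measures
in $\con$ steps. Instead of separating two sequences of clopen sets by one
new set, we add a continuum of sets which separate them on average.

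Let $I=[0,1)$. Let $\NN_n$ be the family of those unions of intervals
$[j2^{-n-2},(j+1)2^{-n-2})\sub I$ which have Lebesgue measure at most
$1/4$. The families $\NN_n$ are finite and increasing, and any $n$ points
of $I$ lie in a single member of $\NN_n$. Put $\NN=\bigcup_n\NN_n$ and
$G=\con\times I$.

There are $\con$ pairwise disjoint families $(b_{n,i})_{n\in\omega,i<2}$
of clopen subsets of $2^G$. Each of them depends on countably many
coordinates, and $\con$ has uncountable cofinality. We can therefore list
them all, with repetitions, as $(b^\alpha_{n,i})_{n,i}$, $\alpha<\con$, in
such a way that $b^\alpha_{n,i}$ depends only on coordinates in
$\alpha\times I$, and $b^0_{n,i}=\emptyset$. Let $K$ be the set of all
$x\in2^G$ such that, for all $\alpha,n,i$,
\begin{equation}\label{defK}
x\in b^\alpha_{n,i}\ \Longrightarrow\
\{\xi\in I:x(\alpha,\xi)\ne i\}\sub N\mbox{ for some }N\in\NN_n.
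\end{equation}
Since each $\NN_n$ is finite, $K$ is closed.

\begin{lem}\label{isgroth}
$C(K)$ is a Grothendieck space.
\end{lem}

\begin{proof}
Otherwise there is a weak$^*$ null sequence of measures without weakly
convergent subsequences. By the subsequence splitting lemma in $L_1$ (see
\cite[Section 5.2]{AK}), it has a subsequence of the form
$\nu_n'+\nu_n''$, where $(\nu_n'')$ converges weakly and the $\nu_n'$ are
mutually singular. Then $\liminf_n\|\nu_n'\|>0$. Normalizing the
differences $\nu'_{2n}-\nu'_{2n+1}$, we obtain a weak$^*$ null sequence
$(\nu_n)$ of norm one measures, concentrated on pairwise disjoint Borel
sets $E_n$.

Let $\kappa$ be the weak$^*$ limit of $(|\nu_n|)$ along $\wp$. Choose
inductively $n_0<n_1<\ldots$ and clopen sets $c_j\sub K$ such that
\[|\nu_{n_j}|\Big(\bigcup_{l<j}c_l\Big)<\frac1{16},\qquad
|\nu_{n_j}|(c_j)>\frac{15}{16},\qquad\kappa(c_j)<2^{-j-5}.\]
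This is possible, because the first inequality holds for $\wp$-many
indices, $\kappa(E_n)\to0$, and $E_{n_j}$ can be approximated by clopen
sets in the measure $\kappa+|\nu_{n_j}|$. Make the sets $c_j$ disjoint and
split each of them by a clopen approximation to a Hahn decomposition.
After relabeling the measures, we get pairwise disjoint clopen sets
$b_{n,i}\sub K$ with
\[\nu_n(b_{n,1})-\nu_n(b_{n,0})>7/8.\]
In particular, $|\nu_n|(K\sm(b_{n,0}\cup b_{n,1}))<1/8$. There is $\alpha$
such that $b_{n,i}=K\cap b^\alpha_{n,i}$ for all $n,i$.

By \eqref{defK}, we can divide $b_{n,0}\cup b_{n,1}$ into Borel sets
$B_{n,N}$, $N\in\NN_n$, so that $x(\alpha,\xi)=i$ whenever
$x\in B_{n,N}\cap b_{n,i}$ and $\xi\notin N$. The simple functions
\[e_n=\sum_{N\in\NN_n}|\nu_n|(B_{n,N})\chi_N\]
on $I$ have integrals at most $1/4$. By Fatou's lemma,
$\liminf_ne_n(\xi)\le1/4$ for some $\xi\in I$. The continuous function
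$f(x)=2x(\alpha,\xi)-1$ satisfies
\[\nu_n(f)\ge\frac78-\frac18-2e_n(\xi).\]
Thus $\limsup_n\nu_n(f)\ge1/4$, a contradiction.
\end{proof}

For $F\sub G$ write $F^\alpha=\{\xi:(\alpha,\xi)\in F\}$ and
$\pi F=\{\alpha:F^\alpha\ne\emptyset\}$. Call a finite set $F$
{\em saturated} if, whenever $n<2|F^\alpha|$, the sets $b^\alpha_{n,0}$
and $b^\alpha_{n,1}$ depend only on coordinates in $F\cap(\alpha\times I)$.

Every finite $F\sub\beta\times I$ is contained in a saturated subset of
$\beta\times I$. This follows by induction on $\beta\le\con$. Indeed, let
$\alpha=\max\pi F$. Add to $F\cap(\alpha\times I)$ finitely many
coordinates from $\alpha\times I$ which determine the sets
$b^\alpha_{n,i}$, $n<2|F^\alpha|$, and enlarge the result to a saturated
$F'\sub\alpha\times I$. Then $F\cup F'$ is saturated.

With every $N=(N_\alpha)\in\NN^\con$ and $\zeta\in2^G$ we associate a
point $x=x_{N,\zeta}\in K$, by recursion on $\alpha$. The restriction of
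$x$ to $\alpha\times I$ decides which of the sets $b^\alpha_{n,i}$, if
any, contains $x$. If none does, put $x(\alpha,\xi)=\zeta(\alpha,\xi)$ for
all $\xi$. If $x\in b^\alpha_{n,i}$, put
\[x(\alpha,\xi)=\begin{cases}
\zeta(\alpha,\xi)&\mbox{if }N_\alpha\in\NN_n\mbox{ and }\xi\in N_\alpha,\\
i&\mbox{otherwise.}\end{cases}\]
Since $x(0,\xi)=\zeta(0,\xi)$ for all $\xi$, the space $K$ is infinite.

\begin{lem}\label{copy}
Let $H=F\cup F'$, where $F,F'$ are saturated sets of size at most $k$, and
let $y\in K$. There are $N^y_\alpha\in\NN_{2k}$, $\alpha\in\pi H$, such
that $x_{N,\zeta}|H=y|H$ whenever $\zeta|H=y|H$ and $N_\alpha=N^y_\alpha$
for all $\alpha\in\pi H$.
\end{lem}

\begin{proof}
Let $\alpha\in\pi H$ and $r=|H^\alpha|$. Since
$r\le2\max(|F^\alpha|,|(F')^\alpha|)\le2k$, the sets $b^\alpha_{n,i}$ with
$n<r$ depend only on $H\cap(\alpha\times I)$. If $y\in b^\alpha_{n,i}$ for
some $n<r$, let $N^y_\alpha\in\NN_n$ witness \eqref{defK} for $y$.
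Otherwise choose $N^y_\alpha\in\NN_r$ containing $H^\alpha$.

Let $x=x_{N,\zeta}$ be as in the statement, and assume inductively that
$x$ and $y$ agree on $H\cap(\alpha\times I)$. Let $\xi\in H^\alpha$. In
the first case $x\in b^\alpha_{n,i}$ too. Then $x(\alpha,\xi)$ and
$y(\alpha,\xi)$ both equal $\zeta(\alpha,\xi)$ if $\xi\in N^y_\alpha$, and
both equal $i$ if not. In the second case $x$ can belong to
$b^\alpha_{n,i}$ only for $n\ge r$, and then $N^y_\alpha\in\NN_n$. So
$x(\alpha,\xi)=\zeta(\alpha,\xi)=y(\alpha,\xi)$.
\end{proof}

The disjoint union of $\con$ and $G$ has size $\con$. Hence it carries an
increasing sequence of finite algebras $\mathcal A_k$ whose union
separates points. Let $\mathcal F_k$ be the family of saturated sets $F$
such that $|F|\le k$ and $\mathcal A_k$ separates the points of
$\pi F\cup F$. Every finite subset of $G$ is contained in a member of some
$\mathcal F_k$.

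\begin{lem}\label{test}
There are a probability $\lambda\in M(K)$, numbers $c_k>0$ and finite sets
$Q_{k,F}\sub K$, $F\in\mathcal F_k$, with the following property. For all
$F,F'\in\mathcal F_k$ and $y\in K$, the set
\[\{x\in K:x\mbox{ and }y\mbox{ agree on }F\cup F'\}\]
meets $Q_{k,F}$ and has $\lambda$-measure at least $c_k$.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the finite algebra generated by $\mathcal A_k$ and the
singletons from $\pi F\cup F$. Let $Q_{k,F}$ consist of the points
$x_{N,\zeta}$, where $N:\con\to\NN_{2k}$ and $\zeta:G\to2$ are constant on
the traces of the atoms of $\mathcal A$. For any $F'\in\mathcal F_k$ and
$H=F\cup F'$, the algebra $\mathcal A$ separates the points of
$\pi H\cup H$. So one of these pairs $(N,\zeta)$ meets the requirements of
Lemma \ref{copy}.

Fix a probability on the countable set $\NN$ which is positive on all
points, and let $w_k$ be the least mass of a point of $\NN_{2k}$. Choose
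all $N_\alpha$ according to this probability and all $\zeta(\alpha,\xi)$
by fair coin tosses, independently. By induction on $\alpha$, every
coordinate $x_{N,\zeta}(\alpha,\xi)$ is a random variable. Hence so is
$f(x_{N,\zeta})$ for $f\in C(K)$, and we let $\lambda(f)$ be its
expectation. By Lemma \ref{copy}, we can take $c_k=(w_k/2)^{2k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groth}]
Let $X_{k,\eps}$ be the set of all $f\in C(K)$ such that $\|f-g\|\le\eps$
for some $g$ depending only on the coordinates in a set
$F\in\mathcal F_k$. For every $\eps>0$ we have
$C(K)=\bigcup_kX_{k,\eps}$. Take $f,f'\in X_{k,\eps}$, with corresponding
$g,F$ and $g',F'$. The function $|g-g'|$ equals its maximum on one of the
sets from Lemma \ref{test}, and on that set
$|f-f'|\ge\|f-f'\|-4\eps$. Consequently,
\begin{align}
\|f-f'\|&\le4\eps+\max_{x\in Q_{k,F}}|f(x)-f'(x)|,\label{pt}\\
\|f-f'\|&\le4\eps+c_k^{-1/2}\|f-f'\|_{L_2(\lambda)}.\label{l2}
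\end{align}

Equality of the Borel structures follows from \eqref{pt} by a standard
argument, cf.\ \cite{Ra}. Let $V$ be norm open and let $C_{k,j}$ be the
$\tp$-closure of $X_{k,1/j}$. Let $O_{k,j}$ be the union of all $\tp$-open
sets $O$ with $O\cap C_{k,j}\sub V$. Given $f\in V$, choose $j$ such that
the closed ball with center $f$ and radius $5/j$ lies in $V$, and choose
$k$ with $f\in X_{k,1/j}$. By \eqref{pt}, $f$ has a $\tp$-open
neighborhood $O$ such that $O\cap X_{k,1/j}$ lies in this ball. The ball
is $\tp$-closed, so it also contains $O\cap C_{k,j}$. Therefore
$V=\bigcup_{k,j}(O_{k,j}\cap C_{k,j})$ is pointwise Borel.

For the renorming we use a criterion of Molt\'o, Orihuela, Troyanski and
Raja, see \cite[Chapter 1]{MOTV}. A Banach space has an equivalent LUR
norm if, for every $\delta>0$, it is a countable union of sets $E_n$ such
that each point of $E_n$ lies in an open half-space whose intersection
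with $E_n$ has diameter less than $\delta$.

Put $\eta=c_k\eps^2/3$ and divide $X_{k,\eps}$ into the pieces defined by
$j\eta\le\lambda(f^2)<(j+1)\eta$, $j\in\omega$. If $f,f'$ lie in the same
piece and $\lambda(ff')>\lambda(f^2)-\eta$, then
\[\lambda((f-f')^2)=\lambda((f')^2)-\lambda(f^2)
+2\big(\lambda(f^2)-\lambda(ff')\big)<3\eta.\]
By \eqref{l2}, $\|f-f'\|\le5\eps$. Thus the criterion is satisfied, and
Lemma \ref{isgroth} completes the proof.
\end{proof}

\section{Equality of the weak and the norm Borel structures}\label{s6}

For $l_\infty$ both inclusions from Section \ref{s1} are proper. We now
show that the first can be proper on its own.

\begin{thm}\label{lur}
There is a compact space $K$ such that $C(K)$ has an equivalent LUR norm
and
\[Borel(C(K),\tp)\ne Borel(C(K),weak)=Borel(C(K),norm).\]
In particular, $C(K)$ has no equivalent pointwise Kadec norm.
\end{thm}

We use three known facts about LUR renormings.
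\begin{itemize}
\item[(R1)] If a closed subspace $Y$ of a Banach space $E$ and the
quotient $E/Y$ have LUR renormings, then so does $E$ \cite{GTWZ}.
\item[(R2)] Weakly compactly generated spaces, in particular $c_0$-sums of
separable spaces, have LUR renormings (Troyanski, see
\cite[Chapter VII]{DGZ}).
\item[(R3)] Let $\Upsilon$ be a finitely branching Hausdorff tree with its
locally compact interval topology. Suppose that some nondecreasing
$\rho:\Upsilon\to\mathbb R$ is constant on no ever-branching set. Then
$C_0(\Upsilon)$ has an LUR renorming (a special case of Haydon's
\cite[Theorem 4.1]{Ha2}).
\end{itemize}
Here a nonempty $\Gamma\sub\Upsilon$ is {\em ever-branching} if
$\{w\in\Gamma:w\ge v\}$ is not a chain for any $v\in\Gamma$. The idea of
using indicators of initial segments in a tree of injections also comes
from \cite{Ha2}. We alter these indicators so that they keep their
pointwise behavior but become weakly discrete.

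Let $Z$ be the set of all sequences $z$ of natural numbers with
$1\le|z|\le\omega$ and $z(n)<2n+2$ for $n<|z|$. It is compact and
metrizable in the topology in which finite sequences are isolated and the
sets $\{z:\sigma\prec z\}$, for finite $\sigma$, are clopen. For
$1\le i\le\omega$ let $\lambda_i$ be the uniform product probability on
the sequences of length $i$, and put $\lambda_0=0$. Then
$\lambda_i\to\lambda_\omega$ in the weak$^*$ topology.

Let $\Lambda$ be the set of pairs $(n,S)$, where $n\in\omega$ and $S$ is
an $(n+1)$-element subset of $\{0,\ldots,2n+1\}$. The clopen sets
\[A_{(n,S)}=\{z\in Z:n<|z|,\ z(n)\in S\}\]
have two properties. First, any $n+1$ points of $Z$ lie outside
$A_{(n,S)}$ for a suitable $S$. Second,
\begin{equation}\label{half}
\lambda_i(A_{(n,S)})=1/2\ \mbox{ if }n<i,\qquad
\lambda_i(A_{(n,S)})=0\ \mbox{ if }i\le n.
\end{equation}

Let $T$ be the tree of all sequences $t:\alpha\to\Lambda$,
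$\alpha<\omega_1$, whose terms have pairwise distinct first coordinates
forming a co-infinite set $r(t)\sub\omega$. We write $s<t$ if $t$ properly
extends $s$, and then $t[s]$ denotes $t(\dom s)$. Put
\[L=T\cup(T\times Z),\qquad
D_t=\{s\in T:s\prec t\}\cup\bigcup_{s<t}\big(\{s\}\times A_{t[s]}\big).\]
We topologize $L$ as follows. Each $\{s\}\times Z$ is an open copy of $Z$.
A node of limit length $t\in T$ has basic neighborhoods $D_t\sm D_s$,
$s<t$. The other nodes, including the root, are isolated. The space $L$ is
Hausdorff and, by induction on the length of $t$, every $D_t$ is compact
and open. So $L$ is locally compact, and $T$ is a closed subset carrying
its interval topology. Let $K$ be the one-point compactification of $L$.

\begin{lem}\label{islur}
$C(K)$ has an equivalent LUR norm.
\end{lem}

\begin{proof}
It suffices to renorm the hyperplane $C_0(L)$. Order
$\Upsilon=T\times(\omega+1)$ by letting $(s,i)\le(t,j)$ if either $s=t$
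and $i\le j$, or $s<t$, $t[s]=(n,S)$ and $i\le n$. This is a Hausdorff
tree. The nodes $(s,\omega)$ are maximal. The immediate successors of
$(s,n)$ are $(s,n+1)$ and the finitely many nodes of the form
$(s\sfr(n,S),0)$. The function $\rho(s,i)=\sum_{n\in r(s)}2^{-n}$ is
nondecreasing, and the nodes above $(s,i)$ with the same value of $\rho$
form a chain. By (R3), $C_0(\Upsilon)$ has an LUR renorming.

Define a bounded operator $J:C_0(L)\to l_\infty(\Upsilon)$ by
\[Jf(s,i)=f(s)-2\int_Zf(s,z)\,{\rm d}\lambda_i(z).\]
We claim that its range is $C_0(\Upsilon)$. Let $Y\sub C_0(L)$ consist of
the functions vanishing on $T$; it is a $c_0$-sum of copies of $C(Z)$. Let
$Y'\sub C_0(\Upsilon)$ consist of the functions vanishing on the closed
set $T\times\{0\}$, which is homeomorphic to $T$; it is a $c_0$-sum of
copies of $C[1,\omega]$. On $Y$ the operator $J$ acts coordinatewise by
$g\mapsto(-2\lambda_i(g))_{1\le i\le\omega}$. This map sends $C(Z)$ into
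$C[1,\omega]$ and has a bounded right inverse, taking $h$ to the function
$z\mapsto-h(|z|)/2$. Hence $J(Y)=Y'$.

By \eqref{half}, $J\chi_{D_t}$ is the indicator of
$\{v\in\Upsilon:v\le(t,\omega)\}$, so it lies in $C_0(\Upsilon)$. The
restrictions of the functions $\chi_{D_t}$ to $T$ span a dense subspace of
$C_0(T)=C_0(L)/Y$. Thus these functions, together with $Y$, span a dense
subspace of $C_0(L)$, and $J$ takes values in $C_0(\Upsilon)$. Given
$h\in C_0(\Upsilon)$, Tietze's theorem provides $f\in C_0(L)$ with
$f(s)=h(s,0)$ for $s\in T$. Then $h-Jf\in Y'=J(Y)$, and the claim follows.

Since $Jf(s,0)=f(s)$, the kernel of $J$ lies in $Y$. Now apply (R2) and
(R1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lur}]
By Lemma \ref{islur} and \cite{Ed}, the weak and the norm Borel sets
coincide. Give $X=\{\chi_{D_t}:t\in T\}\sub C(K)$ the pointwise topology
and put $\theta(\chi_{D_t})=\chi_{r(t)}\in2^\omega$. Every subset of $X$
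is norm closed, so it is enough to show that $\theta^{-1}(\Delta)$ is not
Borel in $X$.

A condition is a pair $(t,F)$, where $t\in T$ and $F\sub\omega\sm r(t)$ is
finite. Let $(t',F')\le(t,F)$ mean that $t\prec t'$ and $F\sub F'$, and
put
\[[t,F]=\{\chi_{D_u}:t\prec u,\ r(u)\cap F=\emptyset\}.\]
Clearly (P1) holds. For (P2), let $\chi_{D_u}\in[t,F]\cap U$ with $U$
open. Take a finite $E\sub L$ such that $U$ contains all elements of $X$
agreeing with $\chi_{D_u}$ on $E$. Let $E'$ be the finite set of those
$s\in T$ for which $E$ meets $\{s\}\cup(\{s\}\times Z)$. Choose
$n\ge|E|$ outside $r(u)\cup F$, different from the first coordinate of
$s[u]$ for every $s\in E'$ with $u<s$. Then choose $S$ so that
$\{u\}\times A_{(n,S)}$ misses $E$, and put $u'=u\sfr(n,S)$. For every
$v\succ u'$ we have $D_v\cap E=D_u\cap E$. Hence $[u',F]\sub U$, and
$(u',F)\le(t,F)$.

It remains to check the assumptions of Lemma \ref{bernstein}. The sets
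$E_n=\{(t,F):|F|\ge n\}$ are dense and open. If a decreasing sequence
$(t_k,F_k)$ meets them all, then $\bigcup_kr(t_k)$ misses the infinite set
$\bigcup_kF_k$. So $t=\bigcup_kt_k$ belongs to $T$ and
$\chi_{D_t}\in\bigcap_k[t_k,F_k]$, which gives (a). For (b), given $(t,F)$
and $n$, choose $(j,S)\in\Lambda$ with $j\notin r(t)\cup F$, take
$m>\max(j,n)$, and put $F'=F\cup(m\sm r(t))$. The conditions $(t,F')$ and
$(t\sfr(j,S),F'\sm\{j\})$ lie below $(t,F)$. Each of them determines the
first $m$ coordinates of $\theta$, and they disagree at $j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} F.\ Albiac and N.J.\ Kalton, {\em Topics in Banach Space
Theory}, Graduate Texts in Math.\ 233, Springer, 2006.

\bibitem{BP} D.\ Burke and R.\ Pol, {\em On Borel sets in function spaces
with the weak topology}, J.\ London Math.\ Soc.\ 68 (2003), 725--738.

\bibitem{DGZ} R.\ Deville, G.\ Godefroy and V.\ Zizler, {\em Smoothness
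and Renormings in Banach Spaces}, Longman, 1993.

\bibitem{DU} J.\ Diestel and J.J.\ Uhl, {\em Vector Measures}, Math.\
Surveys 15, Amer.\ Math.\ Soc., 1977.

\bibitem{Ed} G.A.\ Edgar, {\em Measurability in a Banach space}, I and II,
Indiana Univ.\ Math.\ J.\ 26 (1977), 663--677, and 28 (1979), 559--579.

\bibitem{GJ} L.\ Gillman and M.\ Jerison, {\em Rings of Continuous
Functions}, Van Nostrand, 1960.

\bibitem{GTWZ} G.\ Godefroy, S.\ Troyanski, J.\ Whitfield and V.\ Zizler,
{\em Three-space problem for locally uniformly rotund renormings of Banach
spaces}, Proc.\ Amer.\ Math.\ Soc.\ 94 (1985), 647--652.

\bibitem{Ha1} R.\ Haydon, {\em A non-reflexive Grothendieck space that
does not contain $l_\infty$}, Israel J.\ Math.\ 40 (1981), 65--73.

\bibitem{Ha2} R.\ Haydon, {\em Trees in renorming theory}, Proc.\ London
Math.\ Soc.\ 78 (1999), 541--584.

\bibitem{MSZ} T.\ Manev, D.\ Sobota and L.\ Zdomskyy, {\em A small Banach
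space $C(K)$ without nice renormings}, arXiv:2606.13294.

\bibitem{MPl} W.\ Marciszewski and G.\ Plebanek, {\em On Borel structures
in the Banach space $C(\beta\omega)$}, arXiv:1309.1908.

\bibitem{MPo} W.\ Marciszewski and R.\ Pol, {\em On some problems
concerning Borel structures in function spaces}, RACSAM 104 (2010),
327--335.

\bibitem{MOTV} A.\ Molt\'o, J.\ Orihuela, S.\ Troyanski and M.\ Valdivia,
{\em A Nonlinear Transfer Technique for Renorming}, Lecture Notes in
Math.\ 1951, Springer, 2009.

\bibitem{Ra} M.\ Raja, {\em Kadec norms and Borel sets in a Banach space},
Studia Math.\ 136 (1999), 1--16.

\bibitem{Ta} M.\ Talagrand, {\em Comparaison des bor\'eliens d'un espace
de Banach pour les topologies fortes et faibles}, Indiana Univ.\ Math.\
J.\ 27 (1978), 1001--1004.

\end{thebibliography}

\end{document}
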